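\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of partial analyticity]
{A short proof of partial analyticity for nonlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koch and Nadirashvili on
partial analyticity of Lipschitz solutions to nonlinear elliptic
systems, with their complex domain and their bound. It uses one linear
estimate, the $L^q$ bound for constant coefficients, and one
contraction depending on a complex parameter.
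\end{abstract}

\maketitle

\section{Introduction}

Regular solutions of analytic elliptic systems are analytic, by work
that runs from Bernstein \cite{Be} to Morrey \cite{Mo}. Koch and
Nadirashvili \cite{KN} showed that if a system is analytic in only some
of the space variables, then its solutions are analytic in those
variables. We reprove their main result, \cite[Theorem 1]{KN}.

The system is
\begin{equation}\label{system}
 \partial_i F^i_k(x,u,Du)=f_k(x,u,Du),\qquad 1\le k\le N,
\end{equation}
with summation over repeated indices. It will be close to the constant
coefficient system $Lu=0$, where $Lu=\Div(aDu)$ and
$(ap)^i_k=a^{ij}_{kl}p^l_j$. The coefficients $a$ are \emph{elliptic}
if the matrix $A(\xi)=(a^{ij}_{kl}\xi_i\xi_j)_{kl}$ is invertible for
each $\xi\in\R^n\setminus\{0\}$.

Let $n=n_1+n_2$ with $n_1\ge1$ and $n_2\ge0$. We write
$x=(x',x'')\in\R^{n_1}\times\R^{n_2}$ and
$z=(z',x'')\in\C^{n_1}\times\R^{n_2}$, and we identify $t\in\C^{n_1}$
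with $(t,0)$. Let $B_r$ be the open ball of radius $r$ about $0$ in
$\R^n$, and put
\[
 \phi(x)=(1-|x|^2)_+^3,\qquad
 B_1^\C=\{x+iy:\ |x|\le1,\ y\in\R^{n_1},\ |y|\le\delta\phi(x)\}.
\]
Vectors carry the Euclidean norm, matrices the operator norm, and
tuples such as $(z,u,p)$ the sum of the norms. We set
$\|v\|_{C^{0,1}}=\|v\|_{L^\infty}+\|Dv\|_{L^\infty}$.

\begin{theorem}\label{main}
Let $0<s<1$ and let $a$ be elliptic. There are $\delta,\ep>0$,
depending only on $n,N,a,s$, with the following property. Given
$\bar u\in\R^N$ and $b\in\R^{N\times n}$, put $\ell(z)=\bar u+bz$ and
$\rho=\delta/(1+|b|)$, and assume:
\begin{enumerate}[(i)]
\item The set
$V\subset(\C^{n_1}\times\R^{n_2})\times\C^N\times\C^{N\times n}$
contains the $2\ep$ neighborhood of $\{(z,\ell(z),b):z\in B_1^\C\}$.
The functions $F^i_k,f_k:V\to\C$ are bounded, measurable, and
holomorphic in $(z',u,p)$ for almost every $x''$.
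\item On $V$ we have $\sup|f_k|+\sup|D_{u,p}f_k|<\rho$ and
\begin{multline*}
 |F^i_k(z,u,p)-F^i_k(\tilde z,\tilde u,\tilde p)
   -a^{ij}_{kl}(p-\tilde p)^l_j|\\
 \le\rho\big(|x''-\tilde x''|^s+|u-\tilde u|+|z-\tilde z|\big)
   +\ep|p-\tilde p|.
\end{multline*}
\item $u\in C^{0,1}(B_2;\R^N)$ is a weak solution of \eqref{system} in
$B_2$ (in particular $(x,u,Du)\in V$ almost everywhere), and
$\|u-\ell\|_{C^{0,1}(B_2)}\le\ep$.
\end{enumerate}
Then $u$ has a unique continuous extension $u^\C$ to $B_1^\C$ that is
holomorphic in $z'$ in the interior, for every $x''$. Its derivative
$Du^\C$ is continuous on $B_1^\C$, and
\[
 \sup_{B_1^\C}|u^\C-\ell|+\sup_{B_1^\C}|Du^\C-b|<2\ep .
\]
\end{theorem}

\begin{rem}
In \cite{KN} the data $s$ and $b$ are fixed first, and the constants
are then said to depend only on $n$ and $a$. The triple
$(\delta,\ep,\rho)$ cannot be uniform in $s$ or in $b$, as
Section~\ref{sec:examples} shows. We have therefore made the dependence
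explicit. Only $\rho$ depends on $b$.
\end{rem}

For small real $t\in\R^{n_1}$ the difference
\[
 w_t(x)=u(x+\phi(x)t)-u(x)
\]
is the fixed point of a contraction $T_t$ in $W^{1,q}$. The formula for
$T_t$ makes sense for complex $t$, and the iterates $T_t^m0$ are
holomorphic in $t$. So is their limit, and this is the extension we
want. The point to be checked is that the iterates stay in the set where
$F$ and $f$ are defined. It follows from the same $L^q$ estimate,
applied to finite differences.

The ingredients have a history. Proving analyticity by inserting a
parameter is due to Masuda \cite{Ma} and Angenent \cite{An}, and the
localized translations $x+\phi(x)t$ to Escher, Pr\"uss and Simonett
\cite{EPS}. Kuksin and Nadirashvili \cite{KuN} obtained partial
analyticity for evolution equations by the parameter method, and Koch,
R\"uland and Shi \cite{KRS} did so for a degenerate elliptic equation.
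From \cite{KN}, where the deformation is $x+i\theta\phi(x)$ with
$\theta$ real, we take the use of a difference as the unknown, the idea
of Lemma~\ref{real}, and the device of contracting in a weak norm on a
set bounded in a stronger one. A different route is to estimate all
derivatives inductively, as Kato \cite{Ka} and Blatt \cite{Bl} do for
smooth solutions of fully analytic equations. Analyticity in one
direction for linear scalar equations was proved by Jin, Li and Wang
\cite{JLW}.

The simplification consists in what can be left out. The proof in
\cite{KN} first establishes a linear extension theorem in spaces of
partially holomorphic H\"older functions, checking the Cauchy--Riemann
equations by a commutator computation. It then runs a second, nonlinear
iteration, and it uses $L^q$, Schauder and $L^2$ estimates. Here there
is one estimate and one iteration, and holomorphy is inherited from the
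iterates. The usual parameter method rests on the analytic implicit
function theorem. It needs spaces that contain the solution, on which
the nonlinear operator is analytic and its linearization is invertible.
For \eqref{system} neither $W^{1,q}$ nor $W^{1,\infty}$ will do, and
one is led back to Schauder theory and to composition operators on
H\"older spaces. We use neither. We never linearize or differentiate the
equation, and we solve no boundary value problem.

Section~\ref{sec:examples} concerns the constants and is not used later.
Section~\ref{sec:linear} contains the linear estimate,
Section~\ref{sec:change} the equation for $w_t$, and
Section~\ref{sec:proof} the iteration. Apart from elementary facts on
Sobolev spaces and holomorphic functions, the only result we quote is
Mikhlin's multiplier theorem.

\section{Examples}\label{sec:examples}

Let $\delta,\ep,\rho>0$ be arbitrary and let $L$ be the Laplacian. Put
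$c=\ep/2$ and choose $\lambda\ge1$ with $c\cosh(\lambda\delta)>2\ep$.
In both examples $V$ is the union of the neighborhood in (i) and the
graph of $(u,Du)$ over $B_2$.

\subsection{Dependence on $b$}
Let $n_1=n_2=1$, $N=2$, $f=0$, and
\[
 \ell=(\beta x_1,0),\qquad
 u=(\beta x_1,\;c\lambda^{-1}\sin\lambda x_1).
\]
Take $F^i_k=p^k_i$, except that
$F^1_2=p^2_1-c\cos(\lambda u^1/\beta)$. Then $F(x,u,Du)$ is constant
and (iii) holds. Since $|\operatorname{Im}u^1|\le\beta\delta+2\ep$ on
$V$, (ii) holds for large $\beta$. But
$\partial_1u^2(i\delta,0)=c\cosh(\lambda\delta)>2\ep$.

\subsection{Dependence on $s$}
Let $n_1=N=1$, $n_2=2$ and $\ell=0$. Given $\eta>0$, take a smooth
logarithmic cutoff $\kappa(x'')\in[0,1]$, equal to $1$ near $0$,
supported in $|x''|<\eta$, with $|x''||D\kappa|\le\eta$. The field
\[
 \gamma=(x_2\partial_2\kappa-x_3\partial_3\kappa,\;
         x_2\partial_3\kappa+x_3\partial_2\kappa)
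\]
satisfies $|\gamma|\le\eta$ and $\Div\gamma=\Delta(x_2\kappa)$. Hence
$u=c\cos(\lambda x_1)x_2\kappa$ solves \eqref{system} with
\[
 F=p-c\cos(\lambda z_1)(0,\gamma),\qquad
 f=-c\lambda^2\cos(\lambda z_1)x_2\kappa .
\]
The $C^s$ seminorm of $\gamma$ is at most
$(2\eta)^{1-s}\sup|D\gamma|^s$. So (i)--(iii) hold if first $\eta$ and
then $s$ is taken small. But
$\partial_2u(i\delta,0)=c\cosh(\lambda\delta)>2\ep$.

\section{A singular integral estimate}\label{sec:linear}

We regard $B_2$ as a subset of the torus $\T=(\R/2\pi\Z)^n$ and put
\[
 q=2n/s,\qquad \|\cdot\|=\|\cdot\|_{L^q(\T)},\qquad
 Jw=(w,Dw),\qquad d_h\psi=\psi(\cdot+h)-\psi .
\]
Throughout, $h\in\R^n$ and $|h|\le\frac12$. Constants $C$ depend only
on $n,N,a,s$.

We use Mikhlin's theorem in its periodic form: if
$m\in C^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $0$ and we
set $m(0)=0$, then $(m(\xi))_{\xi\in\Z^n}$ is a bounded Fourier
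multiplier on $L^q(\T)$. See \cite[Ch.~IV, \S3]{St} and
\cite[Ch.~VII, \S3]{SW}.

\begin{lemma}\label{linear}
There is a bounded linear map
$S:L^q(\T;\C^{N\times n}\times\C^N)\to W^{1,q}(\T;\C^N)$ with
\begin{equation}\label{dS}
 \|d_hJS(P,g)\|\le C\|d_hP\|+C|h|\,(\|P\|+\|g\|).
\end{equation}
If $w\in W^{1,q}(\T)$ vanishes outside $B_2$ and $Lw=\Div P+g$ on $\T$,
then $w=S(P,g)$.
\end{lemma}

\begin{proof}
Let $K$ be the multiplier with symbol $-A(\xi)^{-1}$ for $\xi\ne0$ and
$0$ for $\xi=0$. By Mikhlin's theorem $\partial_i\partial_jK$ is
bounded on $L^q$, so $K:L^q\to W^{2,q}$ is bounded by Poincar\'e's
inequality. Let $S(P,g)$ be $K(\Div P+g)$ minus its value at
$(\pi,\dots,\pi)$. This map is bounded because $q>n$. The last claim
holds because $KLw-w$ is constant. For \eqref{dS}, note that
$P\mapsto DS(P,0)$ commutes with $d_h$, and apply
$\|d_h\psi\|\le|h|\|D\psi\|$ to $\psi=S(P,g)$ and $\psi=DS(0,g)$.
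\end{proof}

Differences in $L^q$ give pointwise bounds. This is a case of
Nikol'skii's embedding \cite{Ni}, and we include the usual proof.

\begin{lemma}\label{embedding}
Let $\psi\in L^q(\T)$ satisfy $\|d_h\psi\|\le\Lambda|h|^s$ for all $h$,
and let $\psi_R(x)$ be its mean over $x+B_R$. Then $\psi$ has a
continuous representative, and for $0<R\le\frac14$
\[
 \sup|\psi-\psi_R|\le C\Lambda R^{s/2},\qquad
 \sup|\psi_R|\le CR^{-s/2}\|\psi\|.
\]
\end{lemma}

\begin{proof}
Since $n/q=s/2$, H\"older's inequality gives the second bound, and also
\[
 |\psi_R(x)-\psi_{R/2}(x)|
 \le CR^{-2n}\int_{B_{2R}}\int_{x+B_R}|d_h\psi(y)|\,dy\,dh
 \le C\Lambda R^{s/2}.
\]
Sum over $R,R/2,R/4,\dots$ and use that $\psi_R\to\psi$ in $L^q$ as
$R\to0$.
\end{proof}

Fix $\chi\in C_0^\infty(B_{3/2})$ with $0\le\chi\le1$ and $\chi=1$ near
$\overline{B_1}$. For $\Psi\in L^\infty(B_2)$,
\begin{equation}\label{product}
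 |d_h(\chi\Psi)-\chi\,d_h\Psi|\le C|h|\,\|\Psi\|_{L^\infty(B_2)}.
\end{equation}

\section{The change of coordinates}\label{sec:change}

From now on we assume (i)--(iii), with $0<\delta\le\ep\le\frac1{28}$ to
be chosen in Section~\ref{sec:proof}.

\subsection{Removing the affine part}
Let $v=u-\ell$. For
$\zeta=(\zeta_0,\zeta_1)\in\C^N\times\C^{N\times n}$ put
\begin{align*}
 G(z,\zeta)&=a\zeta_1-F(z,\ell(z)+\zeta_0,b+\zeta_1)+F(0,\bar u,b),\\
 g(z,\zeta)&=f(z,\ell(z)+\zeta_0,b+\zeta_1).
\end{align*}
Then
\begin{equation}\label{eqv}
 Lv=\Div G(x,Jv)+g(x,Jv)\quad\text{and}\quad |Jv|\le\ep
 \qquad\text{in }B_2 .
\end{equation}
We have $G(0,0)=0$ and $\rho(1+|b|)=\delta\le\ep$. So (ii) gives, at
all points of the domain with $|z|\le2$ and $|\zeta|\le2\ep$,
\begin{equation}\label{structure}
\begin{gathered}
 |G(z,\zeta)-G(\tilde z,\tilde\zeta)|
   \le C\ep|\zeta-\tilde\zeta|+C|z-\tilde z|^s,\\
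 |G|\le C,\qquad |g|+|D_\zeta g|\le C\delta .
\end{gathered}
\end{equation}
By (i) the domain contains $Z\times\{|\zeta|<\frac74\ep\}$ for some open
neighborhood $Z\subset\{|z|<2\}$ of $B_1^\C$. There $g$ is holomorphic
in $(z',\zeta)$ for almost every $x''$. The same holds for $G$ for
every $x''$, since $G$ is continuous.

\subsection{The deformed equation}
For $t\in\C^{n_1}$ with $|t|<2\delta$ put
\[
 \Phi_t(x)=x+\phi(x)t,\qquad j_t=\det D\Phi_t,\qquad
 M_t=(D\Phi_t)^{-1}.
\]
Since $|D\phi|\le2$, we have $|D\Phi_t-I|\le4\delta\le\frac17$ and
$|M_t|\le\frac76$.

If $t=\tau+i\theta$ and $|\tau|+|\theta|\le\delta$, then
\[
 \phi(x)|\theta|\le\delta\phi(x)(1-2|\tau|)
 \le\delta\phi(x+\phi(x)\tau),
\]
and so $\Phi_t(\overline{B_1})\subset B_1^\C$. By compactness there is
$\delta'\in(\delta,2\delta)$ such that
$\Phi_t(\overline{B_1})\subset Z$ for all $t$ in the convex open set
\[
 \Omega=\{\tau+i\theta\in\C^{n_1}:\ |\tau|+|\theta|<\delta'\}.
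\]
For $t\in\Omega$, $|\zeta|<\frac32\ep$ and $|x|\le1$ define
$H_t=(G_t,g_t)$ by
\begin{align*}
 G_t(x,\zeta)&=\big[a\zeta_1-j_t\,(a(\zeta_1M_t))M_t^T\big]
    +j_t\,G(\Phi_t,\zeta_0,\zeta_1M_t)M_t^T,\\
 g_t(x,\zeta)&=j_t\,g(\Phi_t,\zeta_0,\zeta_1M_t).
\end{align*}
For $|x|>1$ put $G_t(x,\zeta)=G_t(x/|x|,\zeta)$ and $g_t=0$. Then
$H_0=(G,g)$ in $B_1$. Outside $B_1$ we have $H_t=H_0$, because $\phi$
and $D\phi$ vanish on the unit sphere. As $\Phi_t$ does not change
$x''$, the function $H_t(x,\zeta)$ is holomorphic in $(t,\zeta)$ for
almost every $x$, and it is measurable in $x$.

The functions $\Phi_t,j_t,M_t$ are $C$-Lipschitz in $x$ and differ from
$x,1,I$ by at most $C\delta$. In particular the square bracket is a
linear map of $\zeta_1$ of norm at most $C\delta$. Hence
\eqref{structure} gives
\begin{equation}\label{Ht}
\begin{aligned}
 |H_t(x,\zeta)-H_t(x,\tilde\zeta)|&\le C\ep|\zeta-\tilde\zeta|,
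   &\qquad |H_t-H_0|&\le C\delta^s,\\
 |G_t(x,\zeta)-G_t(\tilde x,\zeta)|&\le C|x-\tilde x|^s,
   & |H_t|&\le C.
\end{aligned}
\end{equation}
These bounds hold on all of $B_2$, since the nearest point projection
onto $\overline{B_1}$ is $1$-Lipschitz.

Let $Y$ be the set of $w\in W^{1,q}(\T;\C^N)$ with
$|Jv+Jw|\le\frac54\ep$ almost everywhere in $B_2$. For $w\in Y$ and
$t\in\Omega$ put
\[
 T_tw=S\Big(\chi\,\big[H_t(x,Jv+Jw)-H_0(x,Jv)\big]\Big).
\]

\begin{lemma}\label{realt}
For real $t\in\Omega$ the function $w=v\circ\Phi_t-v$, extended by
zero, lies in $Y$ and satisfies $T_tw=w$.
\end{lemma}

\begin{proof}
The map $\Phi_t$ is a $C^2$ diffeomorphism of $B_2$ and is the identity
outside $B_1$. So $w$ is Lipschitz and vanishes outside $B_1$. Moreover
$|Jv+Jw|=|J(v\circ\Phi_t)|\le\frac87\ep$, so $w\in Y$.

Write \eqref{eqv} as $\Div Q=r$, with $Q=aDv-G(x,Jv)$ and $r=g(x,Jv)$.
Testing with $\psi\circ\Phi_t^{-1}$ and changing variables, we get
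\[
 \Div\big(j_t\,(Q\circ\Phi_t)M_t^T\big)=j_t\,r\circ\Phi_t
 \qquad\text{in }B_2 .
\]
We have $(Dv)\circ\Phi_t=D(v+w)M_t$. So in $B_1$ the field on the left
is $aD(v+w)-G_t(x,Jv+Jw)$ and the right side is $g_t(x,Jv+Jw)$. Outside
$B_1$ they are $Q$ and $r$. Subtracting $\Div Q=r$ gives
\[
 Lw=\Div\big[G_t(x,Jv+Jw)-G_0(x,Jv)\big]
     +\big[g_t(x,Jv+Jw)-g_0(x,Jv)\big],
\]
where both brackets vanish outside $B_1$. They are therefore unchanged
by the factor $\chi$, and Lemma~\ref{linear} gives $w=T_tw$.
\end{proof}

\section{Partial analyticity of the solution}\label{sec:proof}

\subsection{Differences of the real solution}

\begin{lemma}\label{real}
If $\ep$ is small in terms of $n,N,a,s$, then
$\|\chi\,d_hJv\|\le C|h|^s$, and $v$ is $C^1$ near $\overline{B_1}$.
\end{lemma}

\begin{proof}
By \eqref{eqv}, with $G$ and $g$ evaluated at $(x,Jv)$,
\[
 L(\chi v)=\Div\big(\chi G+a(v\otimes D\chi)\big)
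   +\chi g+(aDv-G)D\chi .
\]
The function $v\otimes D\chi$ is $C$-Lipschitz, and $G$, $g$, $Dv$ are
bounded by $C$. So Lemma~\ref{linear}, \eqref{product} and
\eqref{structure} give
\[
 \|d_hJ(\chi v)\|\le C\ep\|\chi\,d_hJv\|+C|h|^s .
\]
Since $J(\chi v)=\chi Jv+(0,v\otimes D\chi)$, we also have
$|d_hJ(\chi v)-\chi\,d_hJv|\le C|h|$. Both norms are finite, so for
$C\ep\le\frac12$ both are at most $C|h|^s$. By Lemma~\ref{embedding},
$J(\chi v)$ is continuous.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{family}
For suitable $\ep$ and $\delta$, depending only on $n,N,a,s$, there are
functions $w_t\in C^1(\T)$, $t\in\Omega$, with the following
properties. The function $Jw_t(x)$ is continuous in $(t,x)$,
holomorphic in $t$, and bounded by $\ep/4$. For real $t$ we have
$w_t=v\circ\Phi_t-v$.
\end{prop}

\begin{proof}
There is $C_0=C_0(n,N,a,s)$ such that for $w,\tilde w\in Y$ and
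$t\in\Omega$
\begin{align}
 \|J(T_tw-T_t\tilde w)\|&\le C_0\ep\|J(w-\tilde w)\|,\qquad
 \|JT_t0\|\le C_0\delta^s,\label{contract}\\
 \|d_hJT_tw\|&\le C_0\ep\|d_hJw\|+C_0|h|^s.\label{invariant}
\end{align}
Indeed \eqref{contract} follows from \eqref{Ht} and the boundedness of
$S$. For \eqref{invariant}, note that by \eqref{product} and \eqref{Ht}
\[
 \big|d_h\big(\chi[G_t(x,Jv+Jw)-G_0(x,Jv)]\big)\big|
 \le C\ep\big(|d_hJw|+\chi|d_hJv|\big)+C|h|^s,
\]
and apply \eqref{dS} and Lemma~\ref{real}.

Fix $\ep$ so that Lemma~\ref{real} applies and $C_0\ep\le\frac12$.
Consider the closed set
\[
 X=\big\{w\in W^{1,q}(\T;\C^N):\ \|Jw\|\le2C_0\delta^s,\
   \|d_hJw\|\le2C_0|h|^s\text{ for all }h\big\}.
\]
By Lemma~\ref{embedding} with $R=\delta$, each $w\in X$ is $C^1$ and
$\sup|Jw|\le C\delta^{s/2}$. Fix $\delta\le\ep$ with
$C\delta^{s/2}\le\ep/4$. Then $X\subset Y$. By \eqref{contract} and
\eqref{invariant}, $T_t$ maps $X$ into itself and contracts by the
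factor $\frac12$. So the iterates $w^m_t=T_t^m0$ converge in $W^{1,q}$,
uniformly in $t$, to a fixed point $w_t\in X$. By \eqref{contract} it
is the only fixed point in $Y$. For real $t$, Lemma~\ref{realt} thus
gives $w_t=v\circ\Phi_t-v$.

It remains to check the dependence on $t$. Suppose that
$t\mapsto\omega_t\in X$ is holomorphic as a map into $W^{1,q}$. The
means $(J\omega_t)_R(x)$ are continuous in $(t,x)$ and holomorphic in
$t$. They converge uniformly as $R\to0$ by Lemma~\ref{embedding}, so
$J\omega_t(x)$ has both properties too. Hence
$t\mapsto H_t(x,Jv(x)+J\omega_t(x))$ is holomorphic for almost every
$x$, and it is uniformly bounded. By Cauchy's estimates its Taylor
series converge in $L^\infty(B_2)$, so $t\mapsto T_t\omega_t$ is again
holomorphic into $W^{1,q}$. By induction every $w^m_t$ is holomorphic
in $t$, and so is the uniform limit $w_t$. Taking $\omega_t=w_t$ above
gives the stated properties of $Jw_t(x)$.
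\end{proof}

\subsection{The extension}

\begin{proof}[Proof of Theorem \ref{main}]
Put $U(t,x)=v(x)+w_t(x)$. By Lemma~\ref{real},
Proposition~\ref{family} and Cauchy's formula, $U$ is $C^1$ in $(t,x)$
for $t\in\Omega$ and $x$ near $\overline{B_1}$. It is holomorphic in
$t$, and $U(t,x)=v(x+\phi(x)t)$ for real $t$. So for each $x\in B_1$
the function
\[
 z'\mapsto U\big((z'-x')/\phi(x),\,x\big)
\]
is a holomorphic extension of $v(\cdot,x'')$ to $x'+\phi(x)\Omega$.
The intersection of two such sets is open, convex and invariant under
conjugation. If it is not empty it contains real points, so two
extensions with the same $x''$ agree on it. Together the extensions
define a function $v^\C$, holomorphic in $z'$, with
\[
 v^\C(x+iy)=U\big(iy/\phi(x),x\big)
 \qquad\text{for }x\in B_1,\ |y|<\delta'\phi(x).
\]
In particular $v^\C$ is $C^1$ on this open set. For $t=i\theta$ with
$|\theta|\le\delta$, the chain rule gives
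\begin{equation}\label{final}
 v^\C\circ\Phi_t=v+w_t,\qquad
 (Dv^\C)\circ\Phi_t=(Dv+Dw_t)M_t .
\end{equation}
On the unit sphere $M_t=I$, and $Jw_t=0$ for real $t$ and hence for all
$t$. So \eqref{final} holds there with $Jv^\C=Jv$. The map
$(\theta,x)\mapsto\Phi_{i\theta}(x)$ takes the compact set
$\{|\theta|\le\delta\}\times\overline{B_1}$ onto $B_1^\C$. Therefore
\eqref{final} shows that $v^\C$ and $Dv^\C$ are continuous on $B_1^\C$
and that
\[
 \sup_{B_1^\C}|v^\C|+\sup_{B_1^\C}|Dv^\C|
 \le\frac76\Big(\ep+\frac\ep4+\frac\ep4\Big)<2\ep .
\]
Thus $u^\C=\ell+v^\C$ is the required extension. It is unique by the
identity theorem, because each nonempty slice of $B_1^\C$ with $x''$
fixed is either a real point or the closure of a connected open set
that meets $\R^{n_1}$.
\end{proof}

\end{document}
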